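\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\P{\mathbb P}
\def\Qb{\overline{\mathbb Q}}
\def\m{\mathfrak m}
\def\bM{\mathbf M}
\def\bv{\mathbf v}
\def\bw{\mathbf w}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title[Algebraic directions with linearly recurrent expansions]{Algebraic directions with linearly recurrent expansions on Veech surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that on any Veech surface, an algebraic direction whose expansion is linearly recurrent either has vanishing SAF-invariant or is fixed by an affine pseudo-Anosov diffeomorphism. For every Hecke group, an aperiodic linearly recurrent Rosen continued fraction is either transcendental or lies in $\lambda\,\Q(\lambda^2)$, and a Sturmian one is always transcendental. There is no condition on the degree of the trace field or on the length of the repetitions. The proof combines Mahler's method, the Hodge index theorem and Siegel's theorem on integral points. An appendix collects the elementary facts on linearly recurrent words that we use.
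\end{abstract}

\maketitle

\section{Introduction}

A direction on a Veech surface \cite{V} is the endpoint of a hyperbolic geodesic, and so has an expansion in generators of the Veech group. For the surfaces built from regular $q$-gons this group is commensurable with the Hecke group $G_q$, and one can use the continued fractions of Rosen \cite{R}. Finite expansions give the parabolic directions. Eventually periodic ones give the directions fixed by affine pseudo-Anosov diffeomorphisms.

In the normalization of Calta and Smillie \cite{CS}, all of these directions have algebraic slope, and the directions of vanishing SAF-invariant form the projective line over the trace field. When that field is at most quadratic they are all parabolic, by Leutbecher \cite{Leu} and McMullen \cite{Mc}. Arnoux and Schmidt \cite{AS} showed that this fails for every regular polygon whose trace field has higher degree, and drew attention to the problem of understanding Rosen's numeration system arithmetically. Little is known. Winsor \cite{W} recently found infinitely many orbits of pseudo-Anosov directions in the trace field for $q=18$, but for no $q$ is an element of the trace field known to have an aperiodic expansion; see also \cite{HMTY}.

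Here we ask which aperiodic expansions an algebraic direction can have. The simplest candidates are the linearly recurrent ones. They include the Fibonacci, Thue--Morse and Rudin--Shapiro sequences, and all fixed points of primitive substitutions. For the modular group they were excluded by Adamczewski and Bugeaud \cite{AB1}, after \cite{ADQZ} had treated Sturmian sequences; Bugeaud \cite{Bu} later reached all sequences of linear complexity. These proofs use Schmidt's Subspace Theorem. Over a larger field the Galois conjugates of the convergents increase their height, and short repetitions no longer suffice. Thus the criterion of Bugeaud, Hubert and Schmidt \cite{BHS} for Rosen fractions, which is the closest earlier work, requires repetitions longer than a threshold that grows with the degree. We give a different argument, which has no such threshold.

\subsection{Results}
Let $q\ge3$ and $\lambda=\lambda_q=2\cos\pi/q$. The terms used below are recalled in Section~\ref{secBack}.

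\begin{thm}\label{thmRosen}
Suppose that the $\lambda_q$-continued fraction expansion of $x$ is infinite and eventually linearly recurrent, but not eventually periodic. Then either $x$ is transcendental or $x\in\lambda\,\Q(\lambda^2)$. For $q\in\{3,4,5,6,8,10,12\}$ it is transcendental.
\end{thm}

\begin{thm}\label{thmVeech}
On a Veech surface in standard form, consider a direction of algebraic slope and non-vanishing SAF-invariant. If it has an eventually linearly recurrent cutting sequence, then it is fixed by an affine pseudo-Anosov diffeomorphism.
\end{thm}

For the aperiodic sequences of least complexity we can also treat the trace field itself.

\begin{thm}\label{thmSturm}
For every $q$, a real number whose $\lambda_q$-continued fraction expansion is eventually Sturmian is transcendental.
\end{thm}

\begin{rem}
All three results rest on Theorem~\ref{thmMain}, a statement about products of $2\times2$ matrices over any number field. We cut the expansion into blocks at larger and larger scales. The matrices of the blocks are integral points of an affine variety. Mahler's method shows that an algebraic direction $x$ is contracted along some divisor at infinity of this variety, and a Galois conjugate of $x$ along another. If the products grew along any further kind of divisor, the Hodge index theorem would give a map onto a curve with three punctures, contradicting Siegel's theorem. So contraction and expansion balance exactly, and any repetition of linear length forces periodicity.

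We do not settle the problem of characterizing the cusps. Nor do we decide, outside the Sturmian case, whether an element of a trace field of degree greater than two can have an aperiodic linearly recurrent expansion. Our results show that no other algebraic number can.
\end{rem}

\subsection{Outline}
Section~\ref{secBack} gives background. In Section~\ref{secRenorm} we state the theorem on matrix products and construct the variety. Section~\ref{secMahler} finds the contracting divisor. Section~\ref{secSiegel} completes the proofs of Theorems~\ref{thmRosen} and~\ref{thmVeech}, and Section~\ref{secSturm} proves Theorem~\ref{thmSturm}. The Appendix contains three elementary lemmas.

\section{Background}\label{secBack}

\subsection{Veech surfaces and cutting sequences}
A \emph{Veech surface} is a translation surface whose Veech group is a lattice. We identify a direction with its inverse slope $x\in\P^1(\R)$. By \cite{CS}, a linear change of coordinates puts the surface in \emph{standard form}, in which the directions of vanishing SAF-invariant are the points of $\P^1(K)$, with $K$ the trace field. The parabolic directions are among them. The Veech group permutes these points, so each of its elements is a scalar multiple of a matrix over $K$.

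Fix a convex finite-sided fundamental polygon for the group. Take a geodesic ray which starts inside the polygon, avoids the vertices of the tiling, and ends at a non-parabolic point $x$. It crosses the images of the polygon under $M_0=I$, $M_1=g_0$, $M_2=g_0g_1,\dots$, where the $g_n$ are side pairings. We call $(g_n)$ a \emph{cutting sequence} of $x$.

\subsection{Rosen continued fractions}
Subtract a multiple of $\lambda$ from $x$ to obtain $x_0\in[-\lambda/2,\lambda/2)$. As long as $x_n\neq0$, write
\begin{equation}\label{eqRosen}
x_n=\frac{\varepsilon_n}{r_n\lambda+x_{n+1}},\qquad \varepsilon_n=\pm1,\quad r_n\in\Z_{>0},\quad x_{n+1}\in[-\lambda/2,\lambda/2).
\end{equation}
The sequence of pairs $(\varepsilon_n,r_n)$ is the \emph{$\lambda_q$-continued fraction expansion} of $x$. Every sequence with all $r_n\ge3$ occurs. The expansion is finite exactly when $x$ is a cusp of $G_q$ \cite{R}. For the seven values of $q$ listed in Theorem~\ref{thmRosen}, every element of $\lambda\,\Q(\lambda^2)$ is a cusp \cite{Leu}.

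\subsection{Linearly recurrent words}\label{subLR}
An infinite word $w=w_0w_1\cdots$ on a finite alphabet is \emph{linearly recurrent} if there is an integer $\Lambda\ge2$ such that each factor of length $n$ occurs in each factor of length $\Lambda n$, for all $n$. A property holds \emph{eventually} if it holds after a prefix is deleted.

Cut $w$ at the starting positions of all occurrences of its prefix $u$ of length $n$. The pieces are the \emph{return words} to $u$. Numbering the distinct return words turns $w$ into a new word, the \emph{derived word}. Suppose that $w$ is linearly recurrent and not periodic. By \cite[Theorem 24]{DHS}, the exponents of the powers occurring in $w$ are bounded, there are at most $\Lambda(\Lambda+1)^2$ return words to $u$, and their lengths lie between $n/\Lambda$ and $\Lambda n$.

\subsection{Integral points and disjoint divisors}
We use Liouville's inequality in the following form \cite{BG}. Let $g$ be a polynomial of degree $D$ and $Q$ a point, both defined over a number field $K'\subset\C$, and let $h$ be the logarithmic Weil height. If $g(Q)\ne0$, then
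\begin{equation}\label{eqLiou}
\log|g(Q)|\ge-[K':\Q]\,D\,h(Q)-O_g(1).
\end{equation}

\emph{Siegel's theorem} \cite{BG} states that an affine curve over $\Qb$ with at least three places at infinity has only finitely many points with coordinates in a given ring of $S$-integers of a number field.

The \emph{Hodge index theorem} states that if $H,\Delta$ are real divisors on a smooth projective surface with $H^2>0$, $\Delta\cdot H=0$ and $\Delta^2\ge0$, then $\Delta$ is numerically trivial.

Finally, we use \emph{Totaro's theorem} \cite[Theorem 2.1]{T}. Let $X$ be a smooth complex projective variety carrying three non-zero, connected, pairwise disjoint effective divisors whose classes in $H^2(X,\Q)$ are proportional. Then there is a morphism with connected fibers from $X$ onto a smooth curve such that each of the three divisors is a rational multiple of a fiber.

\section{Renormalized matrix products}\label{secRenorm}

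\subsection{The general statement}
Let $K\subset\C$ be a number field and $w$ a linearly recurrent word. To each letter $a$ attach $\rho(a)\in\SL_2(\C)$, a scalar multiple of a matrix over $K$. Extend $\rho$ multiplicatively to finite words. For a non-zero $v\in\C^2$ put
\[
M_n=\rho(w_0\cdots w_{n-1}),\qquad v_n=M_n^{-1}v .
\]
We call $v$ \emph{uniformly contracted} if there are $C,\gamma>0$ with
\begin{equation}\label{eqContr}
\|v_n\|\le Ce^{-\gamma(n-m)}\|v_m\|\qquad(n\ge m\ge0).
\end{equation}

\begin{thm}\label{thmMain}
Suppose that $v$ is uniformly contracted, and that its direction $x\in\P^1(\C)$ is algebraic but not in $\P^1(K)$. Then $M_nx=x$ for some $n\ge1$.
\end{thm}

Two independent vectors cannot both be contracted, so the theorem is clear for periodic $w$. We now assume that $w$ is not periodic, that $v$ is uniformly contracted, and that $v$ has algebraic coordinates. Let $K'\supset K$ be a number field containing these coordinates and the entries of the $\rho(a)$. The hypothesis $x\notin\P^1(K)$ is not used before Section~\ref{secSiegel}.

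\subsection{The limit variety}\label{subVar}
Consider the derived words of $w$ for prefixes of lengths $n_i\to\infty$. After passing to a subsequence, they have a common alphabet $\{1,\dots,r\}$ and converge to a word $\bw$. By Lemma~\ref{lemDerived} of the Appendix, $\bw$ is linearly recurrent and not periodic.

Let $P_i\in\SL_2^{\,r}$ be the tuple of images under $\rho$ of the return words at scale $n_i$. The coordinates of all the $P_i$ lie in one ring of $S$-integers of $K'$, and $h(P_i)=O(n_i)$.

The scalar relating $\rho(a)$ to a matrix over $K$ has its square in $K$. So, along a further subsequence, there are constants $c_1,\dots,c_r$ such that the $j$th matrix of $P_i$ is $c_j$ times a matrix over $K$. We give $\SL_2^{\,r}$ the corresponding $K$-structure, for which the $P_i$ are $K$-points.

Pass once more to a subsequence whose Zariski closure $V$ is minimal. Then $V$ is a geometrically irreducible affine variety over $K$, and every proper closed subset of $V$ contains only finitely many terms of $(P_i)$.

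Let $A_1,\dots,A_r$ be the coordinate matrices on $V$, and set
\[
\bM_N=A_{\bw_0}\cdots A_{\bw_{N-1}},\qquad \bv_N=\bM_N^{-1}v .
\]
Their entries are regular functions on $V$, and $\bM_N$ is a constant multiple of a matrix over $K[V]$. For fixed $N\geq 1$ and large $i$, we have $\bM_N(P_i)=M_m$, where $m>0$ is the position of an occurrence in $w$ of the prefix of length $n_i$.

\subsection{The shape of the blocks}
Here and in Section~\ref{secMahler} we use a basis of $K'^2$, of determinant one, whose second vector is $v$. Thus $x=0$. Write $x_m=M_m^{-1}x$.

\begin{lem}\label{lemShape}
Let $n$ be large. If the prefix $u$ of length $n$ occurs at position $m$, then $|x_m|\ll e^{-2\gamma n}$. If $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ is the matrix of a return word to $u$, then
\[
|1/d|\ll e^{-\gamma n/\Lambda},\quad |a/d|\ll e^{-2\gamma n/\Lambda},\quad |b/d|\ll e^{-2\gamma n},\quad |c/d|\ll1 .
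\]
In particular $\dim V\ge1$.
\end{lem}

\begin{proof}
Applying $\rho(u)^{-1}$ gives $\det(v_0,v_m)=\det(v_n,v_{m+n})$. The first claim follows from \eqref{eqContr}.

Complete each $v_k/\|v_k\|$ to a unitary basis of determinant one. In these bases $\rho(w_k)$ is triangular, with diagonal entries $\mu_k^{\pm1}$, where $\mu_k=\|v_k\|/\|v_{k+1}\|$, and with a bounded off-diagonal entry $t_k$. For $m<m'$ the product $M=M_m^{-1}M_{m'}$ has diagonal entries $\mu^{\pm1}$, where $\mu=\|v_m\|/\|v_{m'}\|$. Its off-diagonal entry is
\[
\mu\sum_{m\le k<m'}t_k\,\mu_k^{-1}\,\frac{\|v_{m'}\|^2}{\|v_{k+1}\|^2}=O(\mu).
\]
Hence $\|M\|\ll\mu$.

Now let $m,m'$ be consecutive occurrences of $u$, so that $\mu\gg e^{\gamma n/\Lambda}$. We have $Mv_{m'}=v_m$, and both vectors make an angle $O(e^{-2\gamma n})$ with the line of $v$. Thus $|d|\asymp\mu$, $|b|\ll\mu e^{-2\gamma n}$ and $|c|\ll\mu$. Finally $a=(1+bc)/d$.
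\end{proof}

\section{Applying Mahler's method}\label{secMahler}

We now turn the numerical contraction of $v$ into an algebraic property of $V$. The tool is the auxiliary polynomial of Mahler \cite{Ma}. For a related principle, that rapidly converging algebraic points on an analytic hypersurface force algebraicity, see Corvaja and Zannier \cite{CZ}.

\subsection{A power series}
Put $z_i=2^{-\lceil\gamma n_i\rceil}$. Let $Q_i\in K'^{\,4r+1}$ be the point whose coordinates are $z=z_i$ and, for each matrix $A_j(P_i)=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, the four numbers
\[
\alpha_j=\frac ad,\qquad \beta_j=\frac b{zd},\qquad \zeta_j=\frac{zc}d,\qquad \delta_j=\frac1d .
\]
The purpose of $z$ is to make every coordinate small. Indeed, Lemma~\ref{lemShape} gives
\begin{equation}\label{eqSmall}
\|Q_i\|\ll e^{-\gamma n_i/\Lambda},\qquad h(Q_i)=O(n_i).
\end{equation}
Pass to a subsequence for which the Zariski closure $W$ of the $Q_i$ is minimal. This does not change $V$. The variety $W$ is geometrically irreducible of positive dimension, contains the origin, and has a dominant rational map to $V$.

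In the coordinate $y$ obtained by dividing the affine coordinate of $\P^1$ by $z$, the matrix $A_j$ acts as $\varphi_j(y)=(\alpha_jy+\beta_j)/(\zeta_jy+1)$. We have
\begin{equation}\label{eqDiff}
\varphi_j(y)-\varphi_j(y')=\frac{(\alpha_j-\beta_j\zeta_j)(y-y')}{(\zeta_jy+1)(\zeta_jy'+1)} .
\end{equation}
Let $F_N=\varphi_{\bw_0}\circ\cdots\circ\varphi_{\bw_{N-1}}(0)$. This rational function is regular at the origin. If $\m$ denotes the maximal ideal there, then $F_N\in\m$ and $F_{N+1}-F_N\in\m^{N+1}$. So the $F_N$ converge to a power series $F$, both formally and uniformly near the origin.

For fixed $N$ and large $i$, the composition defining $F_N(Q_i)$ sends $x_m/z_i$ to $0$, with $m$ as at the end of Subsection~\ref{subVar}. Since $x_m/z_i\to0$, Equation~\eqref{eqDiff} gives
\begin{equation}\label{eqFN}
|F_N(Q_i)|\ll_N\|Q_i\|^N .
\end{equation}

\begin{lem}\label{lemBranch}
On the normalization of $W_{\Qb}$ there is a point $\xi$ above the origin such that $F$ vanishes in the completed local ring at $\xi$.
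\end{lem}

\begin{proof}
Let $R$ be the local ring of $W$ at the origin over $K'$, and let $e=\dim W$. The completed local rings of the normalization at the points above the origin are domains of dimension $e$. Their product is a finite extension of the completed local ring of $W_{\Qb}$. If $F$ is non-zero in each of them, then $\widehat R/(F)$ has dimension at most $e-1$. The Hilbert--Samuel function then gives
\[
\dim_{K'}R/\big((F_N)+\m^N\big)=O(N^{e-1}).
\]
The polynomials of degree at most $D$ span a space of dimension $\gg D^e$ in $K'[W]$. So for each $N$ there is a polynomial $g$ of degree $D=O(N^{1-1/e})$, non-zero on $W$, which lies in $(F_N)+\m^N$.

By \eqref{eqSmall} and \eqref{eqFN}, for large $i$,
\[
\log|g(Q_i)|\le-\gamma Nn_i/\Lambda+O_N(1).
\]
By minimality of $W$, we have $g(Q_i)\neq0$ for large $i$. So \eqref{eqLiou} gives $\log|g(Q_i)|\ge-C'Dn_i-O_N(1)$, with $C'$ independent of $N$. Letting $i\to\infty$ we find $N=O(N^{1-1/e})$, which is false for large $N$.
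\end{proof}

\subsection{A contracting divisor}

\begin{prop}\label{propVal}
There are a divisorial valuation of $\Qb(V)$ and a constant $c>0$ such that, for every $N\geq1$, both coordinates of $\bv_N$ have valuation at least $cN$.
\end{prop}

\begin{proof}
Let $\nu$ be a $\Z$-valued divisorial valuation of $\Qb(W)$ centered at $\xi$. It is positive on every coordinate, and $\nu(F_N)\to\infty$ by Lemma~\ref{lemBranch}. Put $\pi_N=\prod_{k<N}\delta_{\bw_k}$, so that $\nu(\pi_N)\ge N$. Write
\[
\prod_{k<N}\begin{pmatrix}\alpha_{\bw_k}&\beta_{\bw_k}\\ \zeta_{\bw_k}&1\end{pmatrix}=\begin{pmatrix}a_N&b_N\\c_N&d_N\end{pmatrix}.
\]
These entries are $\nu$-integral, $d_N$ is a unit, and $F_N=b_N/d_N$. On $W$ we have $\alpha_j-\beta_j\zeta_j=\delta_j^2$. So \eqref{eqDiff} gives $\nu(F_{N+1}-F_N)\ge2\nu(\pi_N)$. Since $F_N\to0$, it follows that $\nu(b_N)\ge2\nu(\pi_N)$. The same bound holds for $a_N$, because $a_Nd_N-b_Nc_N=\pi_N^2$. Hence both coordinates of
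\[
\bv_N=\pi_N^{-1}(-zb_N,\,a_N)
\]
have valuation at least $N$. In particular the restriction of $\nu$ to $\Qb(V)$ is non-trivial, so it is a positive multiple of a divisorial valuation.
\end{proof}

\section{Applying Siegel's theorem}\label{secSiegel}

\subsection{Three types of divisors}
Now assume $x\notin\P^1(K)$, and return to the original coordinates. Choose $\tau\in\mathrm{Gal}(\Qb/K)$ with $\tau x\ne x$, and put $v'=\tau v$.

By resolution of singularities, there is a smooth projective variety $X$ over $K$ with a birational morphism to the projective closure of $V$, such that the preimage $B$ of the hyperplane at infinity has simple normal crossings, and the valuation of Proposition~\ref{propVal} is given by a prime divisor of $X_{\Qb}$.

For a prime divisor $E$ put $|f|_E=e^{-\ord_Ef}$, and use maximum norms. By Lemma~\ref{lemExp} of the Appendix, the limits
\[
L(E)=\lim\frac{\log\|\bM_N\|_E}N,
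\]
\[
\ell_1(E)=\lim\frac{\log\|\bM_N^{-1}v\|_E}N,\qquad \ell_2(E)=\lim\frac{\log\|\bM_N^{-1}v'\|_E}N
\]
exist, each $\ell_j(E)$ equals $\pm L(E)$, and $\ell_1(E)+\ell_2(E)\ge0$. All three vanish unless $E\subset B$. Set
\[
G_1=\frac{L-\ell_1}2,\qquad G_2=\frac{L-\ell_2}2,\qquad G_0=\frac{\ell_1+\ell_2}2 .
\]
These are non-negative, their sum is $L$, and at most one of them is non-zero at any $E$. We say that $E$ has \emph{type $j$} if $G_j(E)>0$, and define the real divisors
\[
D_j=\sum_EG_j(E)\,E .
\]
Proposition~\ref{propVal} says that $D_1\ne0$. Since $\bM_N$ is defined over $K$ up to a constant,
\begin{equation}\label{eqGal}
\ell_2(\tau E)=\ell_1(E).
\end{equation}
So $D_2\neq0$ too. Our aim is to show that $D_0=0$.

\subsection{The case of a surface}
The definitions above make sense on any smooth complex projective surface $Y$, given matrices in $\SL_2$ which are regular off a simple normal crossings divisor $B$. They also make sense on every blow-up of $Y$. Applying the Hodge index theorem on all blow-ups at once is a device from the dynamics of rational maps; see \cite{BFJ}.

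\begin{lem}\label{lemSurface}
If $D_0,D_1,D_2$ are all non-zero on such a surface $Y$, then they are numerically proportional and their supports are pairwise disjoint.
\end{lem}

\begin{proof}
\emph{Step 1: $D_0+D_1+D_2$ is nef, on $Y$ and on each blow-up.} The entries of $\bM_N$ span a linear system in the class of $\sum_E\log\|\bM_N\|_E\,E$. It has no fixed component: along $B$ this holds by definition, and off $B$ because $\det\bM_N=1$. So this class is nef. Divide by $N$ and pass to the limit.

\emph{Step 2: behavior at a node of $B$.} Let $y_1y_2=0$ be a local equation of $B$. The divisors obtained by repeatedly blowing up nodes above this one correspond to primitive vectors $(s,t)\in\Z_{\geq0}^2$. The valuation attached to $(s,t)$ gives $y_1,y_2$ the weights $s,t$. Adjacent divisors correspond to vectors of determinant $\pm1$.

Let $f$ be a non-zero entry of $\bM_N$, $\bM_N^{-1}v$ or $\bM_N^{-1}v'$. Write $\operatorname{div}f=Z+\sum_{E\subset B}k_EE$, where $Z$ is effective with no component in $B$. The poles of $f$ have order $O(N)$. Intersecting with an ample class $H$ shows that all $|k_E|$ and $Z\cdot H$ are $O(N)$. Hence so is each $Z\cdot E$. Locally, then, $f=y_1^ky_2^{k'}g$, where $k,k'$ and the orders of $g(y_1,0)$ and $g(0,y_2)$ are $O(N)$. Therefore $-\ord_{(s,t)}f$ is a maximum of linear forms in $(s,t)$ with coefficients $O(N)$.

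It follows that $L,\ell_1,\ell_2$ extend to homogeneous, convex, Lipschitz functions of $(s,t)$. In particular the $G_j$ are Lipschitz. Moreover each of the sets $\{\ell_1<0\}$ and $\{\ell_2<0\}$ meets the segment $s+t=1$ in an interval.

\emph{Step 3: proportionality.} Fix $\eta>0$. Blow up all nodes repeatedly, until each segment $s+t=1$ is subdivided with mesh at most $\eta$ in the coordinate $s$. Write $|(s,t)|=s+t$. Adjacent vectors $p,p'$ bound a subinterval of length $1/(|p||p'|)$. Suppose that they have different types $i,j$. Then $G_i(p')=G_j(p)=0$, so the Lipschitz bound gives $G_i(p)\ll1/|p'|$ and $G_j(p')\ll1/|p|$. This node therefore contributes $O(\eta)$ to $D_i\cdot D_j$. By Step 2, there are at most four such nodes above each node of $Y$. So on the blown-up surface
\[
0\le D_i\cdot D_j\le O(\eta)\qquad(i\ne j).
\]
By Step 1 we have $D_j\cdot(D_0+D_1+D_2)\ge0$, and hence $D_j^2\ge-O(\eta)$.

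The positive numbers $d_j=D_j\cdot H$, with $H$ pulled back from $Y$, do not depend on the blow-up. So $\Delta=D_i/d_i-D_j/d_j$ satisfies $\Delta\cdot H=0$ and $\Delta^2\ge-O(\eta)$. Let $Y'$ be either $Y$ or its blow-up at one node. The push-forward of $\Delta$ is the corresponding divisor on $Y'$, and pushing forward does not decrease self-intersection. Letting $\eta\to0$ gives $\Delta^2\ge0$ on $Y'$. By the Hodge index theorem, the $D_j/d_j$ are numerically equivalent on $Y'$.

\emph{Step 4: disjointness.} Suppose that components $E,E'$ of types $1,2$ meet on $Y$. Blow up a common point, with exceptional curve $E''$. On the new surface
\[
D_j\cdot E''=G_j(E)+G_j(E')-G_j(E'').
\]
The function $G_0$ is convex and non-negative, and vanishes at $E$ and $E'$. So it vanishes at $E''$, and $D_0\cdot E''=0$. By Step 3, also $D_1\cdot E''=D_2\cdot E''=0$. This gives both $G_1(E'')>0$ and $G_2(E'')>0$, which is impossible.

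Thus $D_1\cdot D_2=0$ on $Y$. By proportionality every $D_i\cdot D_j$ vanishes. The three divisors are effective without common components, so they are pairwise disjoint.
\end{proof}

\subsection{Only two types occur}

\begin{prop}\label{propTwo}
On $X$ we have $D_0=0$.
\end{prop}

\begin{proof}
Suppose that $D_0\ne0$. We claim that there is a surjective morphism $f\colon X\to\mathcal C$ to a smooth curve, defined over $\Qb$, with three fibers contained in $B$. If $\dim X=1$, take the identity.

Otherwise let $Y\subset X_\C$ be a very general complete intersection surface, with $Y=X_\C$ if $\dim X=2$. Then $B\cap Y$ has simple normal crossings. The definition of the $G_j$ involves only countably many functions, so their orders along $B$ are preserved by restriction to $Y$. Lemma~\ref{lemSurface} thus applies to the restrictions of the $D_j$. Two components of $B$ which meet also meet on $Y$. So the $D_j$ are pairwise disjoint on $X$.

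Let $D_j'$ be the part of $D_j$ carried by one connected component of its support. On $Y$ we have $(D_j')^2=D_j'\cdot D_j=0$, because $D_j$ is numerically proportional to a divisor disjoint from $D_j'$. The $D_j'$ are also mutually orthogonal, so by the Hodge index theorem their classes on $Y$ are proportional. By the Lefschetz hyperplane theorem, their classes in $H^2(X,\R)$ are proportional. Rescale them to have equal classes. This equality is a system of rational linear equations in the coefficients, so we may replace the coefficients by positive integers. Totaro's theorem now provides $f$. It is defined over $\Qb$, since it is given by the complete linear system of a multiple of $D_1'$. This proves the claim.

Let $\mathcal C^\circ$ be the complement in $\mathcal C$ of the three points below these fibers. For large $i$ we can regard $P_i$ as a point of $X\setminus B$. A regular function on $\mathcal C^\circ$ pulls back to a regular function on $X\setminus B$. This pullback is integral over $\Qb[V]$, because $X\setminus B\to V$ is proper and $V$ is affine. So the points $f(P_i)\in\mathcal C^\circ$ have coordinates in one ring of $S$-integers. By Siegel's theorem they are finite in number. This contradicts the Zariski density of the $P_i$.
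\end{proof}

\subsection{Proof of Theorem~\ref{thmMain}}
Take degrees with respect to an ample class on $X$ defined over $K$. Every non-zero rational function satisfies
\begin{equation}\label{eqProd}
\sum_E\deg E\,\log|f|_E=0 .
\end{equation}
By \eqref{eqGal}, the sums $\sum\deg E\;\ell_1(E)$ and $\sum\deg E\;\ell_2(E)$ are equal. By Proposition~\ref{propTwo} they are opposite. So both vanish.

Let $N$ be large. Since $\bw$ is linearly recurrent, its prefix of length $N$ occurs at a position $k$ with $N\le k=O(N)$. Consider the regular function
\[
f=\det(\bv_0,\bv_k)=\det(\bv_N,\bv_{k+N}).
\]
Off $B$ we have $|f|_E\le1$. For a component $E$ of $B$, the first expression gives $\log|f|_E\le k\,\ell_1(E)+o(N)$. If $E$ has type $1$, the second gives the better bound
\[
\log|f|_E\le k\,\ell_1(E)-2N\,L(E)+o(N).
\]
So the left side of \eqref{eqProd} is at most $-2N\deg D_1+o(N)$. As $D_1\ne0$, this forces $f=0$ for large $N$. Evaluating at $P_i$ for large $i$ gives $M_mx=x$ with $m>0$. \qed

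\subsection{Proof of Theorem~\ref{thmRosen}}
Deleting a prefix affects neither algebraicity nor membership in $\lambda\,\Q(\lambda^2)$. So assume that the expansion of $x=x_0$ is linearly recurrent. Let $\rho(\varepsilon,r)$ be a multiple of $\left(\begin{smallmatrix}0&\varepsilon\\1&r\lambda\end{smallmatrix}\right)$ of determinant one. By \eqref{eqRosen}, the inverse of $\rho(\varepsilon_n,r_n)$ sends $(x_n,1)$ to $(x_{n+1},1)$ times a scalar of modulus $|x_n|\le\lambda/2<1$. So $(x,1)$ is uniformly contracted.

In the coordinate $y=x/\lambda$, the matrix $\rho(\varepsilon,r)$ acts by $y\mapsto\varepsilon/(\lambda^2(r+y))$, which is defined over $K=\Q(\lambda^2)$. If $x$ is algebraic and not in $\lambda K$, Theorem~\ref{thmMain} gives $x_n=x_0$ for some $n\geq 1$. The expansion is then periodic, contrary to hypothesis. For the listed values of $q$, elements of $\lambda K$ have finite expansions. \qed

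\subsection{Proof of Theorem~\ref{thmVeech}}
Here $x$ is algebraic and not in $\P^1(K)$. After moving $x$ by an element of the Veech group, we may assume that its cutting sequence is linearly recurrent. It suffices to show that some $M_n$ with $n\ge1$ fixes $x$. Indeed, $M_n$ is non-trivial because the ray does not return to its first tile. It is not elliptic since $x$ is real, and not parabolic since $x\notin\P^1(K)$. So it is hyperbolic.

If the sequence has period $n$, then the ray meets the tiles given by all the powers of $M_n$, so $M_n$ fixes $x$. Otherwise the powers in the sequence have bounded exponents. A deep excursion into a cusp crosses the sides issuing from that cusp periodically, and so produces a high power. The ray therefore projects into a compact part of the quotient. Let $t_n$ be the time at which it enters the $n$th tile. At that time it is within bounded distance of $M_n\cdot i$, and it crosses boundedly many tiles in unit time. If $v$ has direction $x$, then $\log\|M^{-1}v\|^2$ is the value at $M\cdot i$ of a Busemann function based at $x$. Thus $\|v_n\|\asymp e^{-t_n/2}$, so $v$ is uniformly contracted, and Theorem~\ref{thmMain} applies. \qed

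\begin{rem}
Discreteness plays no part in Theorem~\ref{thmMain}. Let $\beta$ be algebraic with $|\beta|>1$, and let $(w_n)$ be a linearly recurrent sequence of integers. Applied to the maps $y\mapsto(y+w_n)/\beta$, the theorem shows that $\sum w_n\beta^{-n}$ is transcendental or lies in $\Q(\beta)$. This alternative was known for Pisot and Salem bases \cite{AB2}, and in all algebraic bases for automatic sequences \cite{AF}.
\end{rem}

\section{Sturmian expansions}\label{secSturm}

A \emph{Sturmian word} is the coding, on two letters, of an orbit of an irrational rotation of angle $\theta$ by its two intervals of continuity. We need three facts.
\begin{itemize}
\item If $\theta$ has bounded partial quotients, the word is linearly recurrent \cite{MH}.
\item Otherwise, for each $k$ there are positions $m<m'$ at which the same factor of length $km'$ occurs \cite[Proposition 11.1]{AB3}.
\item Each prefix has exactly two return words, and they form a basis of the free group on the two letters \cite{B+}.
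\end{itemize}
To prove Theorem~\ref{thmSturm}, suppose that $x=x_0$ is algebraic and has a Sturmian expansion $w$. Take $\rho$ and $v$ as in the proof of Theorem~\ref{thmRosen}.

\subsection{Unbounded partial quotients}
Here the repetitions are long, as in \cite{BHS}, and Liouville's inequality suffices. The number
\[
\det(v_m,v_{m'})=\det(v_{m+km'},v_{m'+km'})
\]
lies in a fixed number field, has height $O(m')$, and has modulus $O(e^{-\gamma km'})$. For large $k$ it must vanish. Then $x_m=x_{m'}$ and $w$ is eventually periodic, a contradiction.

\subsection{Bounded partial quotients}
Now Sections~\ref{secRenorm} and~\ref{secMahler} apply, with $r=2$. We use Lemma~\ref{lemBranch} to build a second algebraic continued fraction, whose value lies outside its field of definition.

Let $\kappa$ be the trace of the commutator of the two matrices $\rho(\varepsilon,r)$ and $\rho(\varepsilon',r')$. A common fixed point would be a common root of $y^2+r\lambda y-\varepsilon$ and $y^2+r'\lambda y-\varepsilon'$. This forces $\lambda^2|r^2-r'^2|=4$, which is impossible for positive integers $r,r'$ and an algebraic integer $\lambda$. So $\kappa\ne2$. By Nielsen's theorem, the commutator of any basis of the free group is conjugate to that of the letters or to its inverse. Hence $\tr[A_1,A_2]=\kappa$ on $V$.

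\begin{lem}\label{lemIndep}
The functions $\tr A_1$ and $\tr A_2$ are algebraically independent on $V$.
\end{lem}

\begin{proof}
Let $p_1,p_2$ be the lengths of the return words at scale $n=n_i$. By Lemma~\ref{lemShape}, $|\tr A_j(P_i)|\asymp\|A_j(P_i)\|$. So by Lemma~\ref{lemSub} of the Appendix, $\log|\tr A_j(P_i)|\sim cp_j$ for a constant $c>0$. In a polynomial relation between the traces, two monomials must have comparable size. Then $p_1/p_2$ tends to a rational number $k_1/k_2$ along a subsequence.

Since $\theta$ is badly approximable, the prefix of length $n$ corresponds to an arc of length $O(1/n)$. So $|p_j\theta-p_j'|=O(1/n)$, where $p_j'$ counts the letter of frequency $\theta$ in the $j$th return word. The vectors $(p_j,p_j')$ form a basis of $\Z^2$. Thus $(p,p')=k_2(p_1,p_1')-k_1(p_2,p_2')$ is non-zero, with $p=o(n)$ and $|p\theta-p'|=O(1/n)$. This is impossible for badly approximable $\theta$.
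\end{proof}

Consider two loxodromic transformations with commutator trace $\kappa$. Let $s,t$ be their multipliers at their attracting fixed points. Normalize the attracting points to be $0,1$ and the repelling points to be $\infty,1/\chi$, respectively. A direct computation gives
\[
(\kappa-2)\,st\,(1-\chi)^2=(1-s)^2(1-t)^2\chi .
\]
For small $s,t$ this equation has exactly one small root $\chi(s,t)$, and it is holomorphic. With that root, both transformations are strong contractions of the disk $|y|\le2$ into itself. Their compositions along $\bw$ converge there to a constant $\Xi(s,t)$, which is holomorphic near $(0,0)$.

\begin{lem}\label{lemXi}
The function $\Xi$ is algebraic over $\Qb(s,t)$.
\end{lem}

\begin{proof}
By Lemma~\ref{lemBranch}, $F$ vanishes on a complex neighborhood of $\xi$. At a general point near $\xi$, the maps $\varphi_1,\varphi_2$ have small multipliers $s,t$, attracting points near $0$, and repelling points near $\infty$. So their $\chi$ is the small root. The equation $F=0$ says that their compositions along $\bw$ converge to $y=0$.

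Let $\psi$ be the position of the point $y=0$ in the normalization above. Then $s,t,\psi$ are algebraic functions on $W$, defined over $\Qb$, and $\psi=\Xi(s,t)$ on an open set. So $ds\wedge dt\wedge d\psi=0$, and the three functions are algebraically dependent. By Lemma~\ref{lemIndep}, $s$ and $t$ are independent.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thmSturm}]
Put $\omega_1=0$, $\omega_2=\sqrt{\kappa-2}$ and $K_1=\Q(\omega_2)$. For a parameter $T$, the two maps $y\mapsto-1/(T+\omega_j+y)$ have commutator trace $\kappa$. For large $|T|$ they have small multipliers $s(T),t(T)$, attracting points near $0$ and repelling points near $\infty$. Hence
\[
g(T)=\cfrac{-1}{T+\omega_{\bw_0}+\cfrac{-1}{T+\omega_{\bw_1}+\cdots}}
\]
is the image of $\Xi(s(T),t(T))$ under a M\"obius map that is algebraic in $T$. The coefficients of an irreducible equation for $\Xi$ have only finitely many common zeros $(s,t)$. So Lemma~\ref{lemXi} shows that $g$ is algebraic over $K_1(T)$. It is not rational, since its continued fraction in $K_1((1/T))$ is infinite.

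By Hilbert's irreducibility theorem, there are arbitrarily large integers $T$ for which $g(T)$ is algebraic and not in $K_1$. All tails of this continued fraction are $O(1/T)$. So the vector $(g(T),1)$ is uniformly contracted, and the value of a tail determines its letters. Theorem~\ref{thmMain}, applied to $\bw$ over $K_1$, now shows that $\bw$ is periodic. This contradicts Lemma~\ref{lemDerived}.
\end{proof}

\section*{Appendix: Products along linearly recurrent words}

The following facts are standard; see \cite{DHS} for the first and \cite{DL} for the second. The third is a deterministic form of Oseledets' theorem. We include the short proofs.

\begin{lem}\label{lemDerived}
Let $w$ be linearly recurrent and not periodic. Any limit of derived words of $w$ is linearly recurrent and not periodic.
\end{lem}

\begin{proof}
Let $u$ be the prefix of length $n$, and let $\sigma$ send each letter of the derived word to its return word. If $f$ is a factor of length $k$ of the derived word, then $\sigma(f)u$ is a factor of $w$ of length at most $2\Lambda kn$. Its occurrences correspond exactly to those of $f$. If $f'$ is a factor of length $2\Lambda^3k$, then $\sigma(f')$ has length at least $2\Lambda^2kn$, and so contains $\sigma(f)u$. Thus every derived word is linearly recurrent with constant $2\Lambda^3$.

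A power in a derived word gives a power with the same exponent in $w$, so these exponents are uniformly bounded. Both properties pass to limits.
\end{proof}

\begin{lem}\label{lemSub}
Let $\Phi\geq0$ be a function on the factors of a linearly recurrent word, with $\Phi(ff')\le\Phi(f)+\Phi(f')$ whenever $ff'$ is a factor. Then $\Phi(f)/|f|$ converges as $|f|\to\infty$.
\end{lem}

\begin{proof}
Let $\Phi_n$ be the maximum of $\Phi$ on factors of length $n$. By subadditivity, $\Phi_n/n$ converges to its infimum $L$. Suppose that $\Phi(f)\le(L-\eta)n$ for some $\eta>0$ and factors $f$ of arbitrarily large length $n$. Every factor of length $(\Lambda+2)n$ can be written $f'ff''$ with $|f'|,|f''|\ge n$. So
\[
\Phi_{(\Lambda+2)n}\le(L+o(1))(\Lambda+1)n+(L-\eta)n .
\]
For large $n$ this contradicts the definition of $L$.
\end{proof}

\begin{lem}\label{lemExp}
Let $k$ be a field with a non-archimedean absolute value. Attach a matrix of $\SL_2(k)$ to each letter of a linearly recurrent word, and let $M_N$ be the product along the first $N$ letters. Then $L=\lim N^{-1}\log\|M_N\|$ exists. For each non-zero $u\in k^2$, the limit $\ell(u)=\lim N^{-1}\log\|M_N^{-1}u\|$ exists and equals $\pm L$. If $u,u'$ are independent, then $\ell(u)+\ell(u')\ge0$.
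\end{lem}

\begin{proof}
The limit $L$ exists by Lemma~\ref{lemSub}. We have
\[
\|M_N\|^{-1}\le\|M_N^{-1}u\|/\|u\|\le\|M_N\|,
\]
so we may assume $L>0$. Use the ultrametric $d(u,u')=|\det(u,u')|/(\|u\|\,\|u'\|)$ on $\P^1(k)$. Let $c_N$ be a column of $M_N$ of largest norm, and $c_N'$ the other column. Up to sign, $\det(c_N,c_{N+1})$ is an entry of $M_N^{-1}M_{N+1}$. Hence $d(c_N,c_{N+1})\le e^{-2LN+o(N)}$. So either $d(c_N,u)$ is eventually a positive constant, or $d(c_N,u)\le e^{-2LN+o(N)}$.

Up to sign, the coordinates of $M_N^{-1}u$ are $\det(c_N,u)$ and $\det(c_N',u)$. The ultrametric inequality gives
\[
\|M_N\|\,d(c_N,u)\le\frac{\|M_N^{-1}u\|}{\|u\|}\le\max\big(\|M_N\|\,d(c_N,u),\ \|M_N\|^{-1}\big).
\]
Thus $\ell(u)=L$ in the first case and $\ell(u)=-L$ in the second. The last assertion holds because $\det(M_N^{-1}u,M_N^{-1}u')$ is a non-zero constant.
\end{proof}

\end{document}
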